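\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title{Domain formation in spin systems with strong long-range interactions:
from $p$-voter to Ising}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $p$-voter model and the Glauber Ising model with interactions
decaying as $r^{-\alpha}$, in any dimension $D$ and for $\alpha<D$. Simulations
in $D=1$ indicate that for $p\ge3$ the former behaves as the latter at some
finite temperature. We prove this correspondence for the formation of domains,
and we compute the temperature: in units of the critical one it is $T=2/3$ for
$p=3,4$, $T=8/15$ for $p=5,6$, and so on. Let $\kappa$ be the first Fourier
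coefficient of the interaction. For $T<\kappa$, the probability that $N$
initially disordered spins develop macroscopic domains decays in both models as
$N^{-\gamma}$, with $\gamma=(1-\kappa)/[2(\kappa-T)]$. The prefactor is also
found. For $T\ge\kappa$ the decay is faster than any power of $N$.
\end{abstract}

\section{Introduction}

Spin models offer the simplest setting in which to ask how order develops after
a quench. With short-range couplings, domains of opposite sign appear everywhere
and then coarsen~\cite{Bray}. In mean field there are no domains, because a small
random magnetization is amplified until the whole sample is ordered. A coupling
proportional to $r^{-\alpha}$ connects these two situations.

For the Ising model (IM) with $\alpha>D$ coarsening persists, with a growth law
that may depend on $\alpha$~\cite{BR,CLP}. Less is known in the \emph{strong
long-range} (SLR) regime $\alpha\le D$. Simulations and scaling arguments for the
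chain at zero temperature~\cite{SciPost,Chaos} show that some histories form
domains while the others relax as in mean field. For $\alpha<1$ the fraction of
the former vanishes as the number $N$ of spins grows. Some data in
Ref.~\cite{SciPost} show that a finite temperature changes the picture.

In the voter model (VM) a spin copies another one, chosen at distance $r$ with
probability proportional to $r^{-\alpha}$. Its correlations can be computed
exactly~\cite{CC,Rippa}. In the $p$-voter model (pVM)~\cite{pVM} the spin follows
the majority of $p$ such choices. The cases $p=1,2$ give the VM. The central
conclusion of Ref.~\cite{pVM}, and of the review by Corberi, Lippiello, Politi
and Smaldone~\cite{review}, is that for $p\ge3$ the pVM behaves as the IM at a
finite temperature, the SLR regime included. The evidence is numerical, and the
value of this temperature is not determined. Ref.~\cite{review} singles out the
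SLR regime and $D>1$ as the main open directions.

In this paper we prove the correspondence for the probability of forming domains,
for all $p\ge3$, all $D$ and all $0\le\alpha<D$. We obtain the temperature, the
exponent and the prefactor, together with a threshold beyond which domains are
superpolynomially rare. To our knowledge these results are new for the IM as
well. The cases $\alpha\ge D$ and $T=0$ are not treated.

Related rigorous results on typical histories exist for Glauber dynamics with Kac
potentials~\cite{DOPT} and for majority rules on the complete graph~\cite{BP}.
The work closest to ours is that of Bakhtin and Chen~\cite{BC}, on
finite-dimensional diffusions near a repelling point with leading eigenvalues
$\lambda_0>\lambda_1$. They proved that the probability of leaving along the
second direction scales as the noise amplitude to the power
$\lambda_0/\lambda_1-1$. Our exponent has this form, but their theorem does not
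apply here. The number of modes diverges, and for $\alpha>D/2$ the local field
fluctuates much more than the modes of interest. Moreover the spins are discrete,
and the magnetization must be tuned with a precision which, referred to $t=0$,
can be far smaller than its spacing $2/N$.

The models and the results are presented in Section~\ref{sec:model}. In
Section~\ref{sec:field} we control the evolution of the local field, and in
Section~\ref{sec:mag} we find the probability that the magnetization stays small.
The proof is completed in Section~\ref{sec:prob}, and the two models are compared
in Section~\ref{sec:comp}.

\section{IM and pVM with strong long-range interactions}\label{sec:model}

\subsection{The model}

Spins $S_i=\pm1$ occupy the $N=\ell^D$ sites of a periodic cubic lattice. At $t=0$
they are independent and unbiased. Let $P(0)=0$ and $P(r)=|r|^{-\alpha}/Z$
otherwise, where $|r|$ is the Euclidean distance on the torus,
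$\sum_rP(r)=1$ and $0\le\alpha<D$. The Weiss field is
$h_i=(PS)_i=\sum_jP(i-j)S_j$. Its spatial average is the magnetization $m$. Each
spin is updated at rate one and is then redrawn with mean $g(h_i)$, so that it
flips at rate
\begin{equation}
W_i=\tfrac12\,[1-S_i\,g(h_i)] .
\end{equation}

For the IM at temperature $T=1/\beta$ one has $g(h)=\tanh\beta h$. In these units
the mean-field critical temperature is $T_c=1$.

For the pVM, $g=g_p(h)$ is the mean sign of the sum of $p$ independent spins of
mean $h$, with $\sign 0=0$. Its derivative is $p$ times the mean half-change of
this sign when one spin is turned from $-1$ to $+1$. For $p=2k-1$ the half-change
is $1$ if the other spins are tied. For $p=2k$ it is $1/2$ if they sum to
$\pm1$. Otherwise it vanishes. In both cases
\begin{equation}\label{Tp}
g_p'(h)=\frac{(1-h^2)^{k-1}}{T_p},\qquad
\frac1{T_p}=\frac{2k-1}{4^{k-1}}\binom{2k-2}{k-1},\qquad k=\lceil p/2\rceil .
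\end{equation}
The equivalence of $p=2k-1$ and $p=2k$ is known for majority rules~\cite{FN}.

Both the IM with $0<T<1$ and the pVM with $p\ge3$ satisfy the following
condition, which is all we shall use:
\begin{itemize}
\item[(H)] $g:[-1,1]\to[-1,1]$ is odd, nondecreasing, Lipschitz with constant
$\beta$, and $C^3$ near $0$, with $g'(0)=\beta=1/T>1$.
\end{itemize}

As in Ref.~\cite{SciPost}, we define domains through the field. We write
$\mathcal P(t,N)$ for the probability that $h(t)$ takes both signs. Since
microscopic fluctuations are enough to produce this event at early times, we also
introduce a threshold $\delta>0$. We say that macroscopic domains form if
\begin{equation}\label{event}
\max_ih_i(t)\ge\delta\quad\text{and}\quad\min_ih_i(t)\le-\delta
\end{equation}
at some time $t\le N$. This event is denoted by $\mathcal E_\delta$ and its
probability by $\mathcal P_\delta(N)$. A time cutoff is needed because the IM
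eventually visits every configuration.

\subsection{Analytical results}

Let $J(x)\propto|x|^{-\alpha}$ be normalized on $[-\frac12,\frac12]^D$, and set
\begin{equation}
\kappa=\int J(x)\cos(2\pi x_1)\,dx,\qquad
\lambda_0=\beta-1,\qquad\lambda_1=\beta\kappa-1 .
\end{equation}
Here $\lambda_0$ and $\lambda_1$ are the linear growth rates of the magnetization
and of the longest harmonics. When $T<\kappa$, i.e.\ $\lambda_1>0$, we also set
\begin{equation}
\nu=\frac{\lambda_0}{\lambda_1},\qquad
x_c=\max_{y\ge1}\frac{y-1}{y^\nu}=\frac{(\nu-1)^{\nu-1}}{\nu^\nu},\qquad
v_j=1+\frac1{\lambda_j},\qquad
R_\infty=2\kappa\sqrt{v_1}\sum_{a=1}^D\sqrt{e_a},
\end{equation}
where the $e_a$ are independent exponential variables of mean one.

\begin{theorem}
Assume (H) and $0\le\alpha<D$, and let $N\to\infty$. If $T<\kappa$, there is
$c_*>0$ for which (a) and (b) hold.
\begin{itemize}
\item[(a)] If $\delta\to0$ with $\delta\ge N^{-c_*}$, then
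\begin{equation}\label{main}
\mathcal P_\delta(N)=[A+o(1)]\,(\delta^2N)^{-\gamma},\qquad
\gamma=\frac{\nu-1}2=\frac{1-\kappa}{2(\kappa-T)},\qquad
A=\sqrt{\frac2{\pi v_0}}\;x_c\,\E R_\infty^\nu .
\end{equation}
Conditionally on $\mathcal E_\delta$, with probability tending to one, the field
at the first time when \eqref{event} holds is uniformly within $o(\delta)$ of a
constant plus a combination of the $2D$ longest harmonics.
\item[(b)] If $t=s\ln N/(2\lambda_1)$ with fixed $s\in(1-2c_*,1)$, then
\begin{equation}\label{mainb}
\mathcal P(t,N)=[1+o(1)]\,D\kappa\sqrt{2v_1/v_0}\;e^{-(1-\kappa)t/T}.
\end{equation}
\item[(c)] If instead $T\ge\kappa$, then for every fixed $\delta>0$ the
probability $\mathcal P_\delta(N)$ decays faster than any power of $N$.
\end{itemize}
\end{theorem}

Part (a) also covers a fixed threshold. For every sufficiently small $\delta$,
the quantity $(\delta^2N)^\gamma\mathcal P_\delta(N)$ lies between $A/2$ and $2A$
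for all large $N$. Otherwise there would be $\delta_n\to0$ and
$N_n\ge\delta_n^{-1/c_*}$ violating \eqref{main}. In $D=1$ one has
$\E R_\infty^\nu=(2\kappa\sqrt{v_1})^\nu\,\Gamma(1+\nu/2)$, and the profile in (a)
consists of one positive and one negative domain.

\section{Evolution of the Weiss field}\label{sec:field}

We assume $T<\kappa$ until Section~\ref{sec:high}. We use the scalar product
$(f,f')=N^{-1}\sum_if_if'_i$, the correspondingly normalized norms
$\|\cdot\|_1$ and $\|\cdot\|_2$, and the maximum norm $\|\cdot\|$. The constants
$C,c>0$ do not depend on $N$ and may change from line to line. A quantity is
\emph{negligible} if it decays faster than any power of $N$. An event holds
\emph{with overwhelming probability} (w.o.p.) if its complement has negligible
probability.

\subsection{Fourier modes and noise}\label{sec:modes}

Let $\kappa_k=\int J\prod_a\cos(2\pi k_ax_a)\,dx$. For $k_1\ne0$, integration by
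parts gives
\[
\int_{-1/2}^{1/2}J\cos(2\pi k_1x_1)\,dx_1
=\int_0^{1/2}(-\partial_1J)\,\frac{\sin(2\pi k_1x_1)}{\pi k_1}\,dx_1 .
\]
For $\alpha>0$ we have $-\partial_1J>0$. Also
$|\sin k_1\theta|<|k_1|\sin\theta$ on $(0,\pi)$ if $|k_1|\ge2$. Hence
$0<\kappa<1$, and $|\kappa_k|<\kappa$ unless $k$ is zero or a unit vector.

The step function equal to $NP(r)$ on the cell around $r/\ell$ converges to $J$ in
$L^1$, with error $O(N^{-c})$. Its Fourier coefficients are the eigenvalues of
$P$ times $\prod_a\sin(\pi k_a/\ell)/(\pi k_a/\ell)$, and each factor is at least
$2/\pi$ for $|k_a|\le\ell/2$. Since $\kappa_k\to0$ for large $k$, the operator
$\beta P-1$ splits as follows.
\begin{itemize}
\item On constants it equals $\lambda_0$.
\item On the span of the orthonormal functions $\varphi_1,\dots,\varphi_{2D}$,
given by $\sqrt2\cos(2\pi i_a/\ell)$ and $\sqrt2\sin(2\pi i_a/\ell)$, it equals
$\lambda_1+O(N^{-c})$. We call $\Pi_1$ the projection on this span.
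\item On the remaining modes, with projection $\Pi_2$, it is at most some fixed
$\lambda_2\in(0,\lambda_1)$.
\end{itemize}
In the proof $\kappa$ and $\lambda_1$ stand for their finite-$N$ values. They are
used only at times $O(\ln N)$, so this changes the results by a factor $1+o(1)$.

Write $P=B+Q$ with $B(r)=\min\{P(r),K_0/N\}$. We choose the constant $K_0$ so
large that $\beta\sum_rQ(r)\le1/2$. The operators $P,B,Q,\Pi_1,\Pi_2$ commute and
are bounded in the maximum norm, uniformly in $N$. The function
$f(t)=e^{t(\beta P-1)}\Pi_2f$ solves $\dot f=-f+\beta Qf+\beta Bf$, with
$\|Bf(t)\|\le K_0\|f(t)\|_2\le K_0e^{\lambda_2t}\|f\|$. Therefore
\begin{equation}\label{semi}
\|e^{t(\beta P-1)}\Pi_2f\|\le Ce^{\lambda_2t}\|f\| .
\end{equation}

Put $\psi(x)=g(x)-\beta x$. By (H),
\begin{equation}\label{psi}
|\psi(x)-\psi(x')|\le C(|x|+|x'|)^2\,|x-x'| .
\end{equation}
The dynamics reads
\begin{equation}\label{sde}
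dS=[(\beta P-1)S+\psi(h)]\,dt+dM,
\end{equation}
where the $M_i$ are orthogonal martingales with jumps $\pm2$ and predictable
quadratic variation $4\int W_i\,dt$.

We shall often use Bernstein's inequality~\cite{Freedman,vdG}. A martingale that
starts at zero, with jumps at most $a$ and predictable quadratic variation at most
$v$, ever exceeds $x$ in modulus with probability at most
$2\exp[-x^2/(2v+2ax)]$. Define
\begin{equation}
\eta=N^{-1/2}\ln^2N,\qquad\eps=N^{-c_0},\qquad c_0=\tfrac13(1-\alpha/D),\qquad
t_{\max}=K\ln N,
\end{equation}
with $K=1/\lambda_1$. Note that $\sum_rP(r)^2\le\max P\le C\eps^3$. Let
$\mathcal F$ be the uniformly bounded family made of $1$, the $\varphi_b$, and the
$N$ functions $NB(j-\cdot)$. Then w.o.p., for all $\chi\in\mathcal F$ and
$t\le t_{\max}$,
\begin{equation}\label{noise}
|(\chi,S(0))|+|(\chi,M(t))|\le\eta,\qquad\|h(0)\|+\|PM(t)\|\le\eps .
\end{equation}
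Stochastic integrals with deterministic kernels will be bounded from
\eqref{noise} by integrating by parts.

A field of definite sign keeps that sign. Precisely, if $\eps\ll\delta\ll1$, then
w.o.p., for every $s$,
\begin{equation}\label{trap}
\min_ih_i(s)\ge8\delta\quad\Longrightarrow\quad
\min_ih_i(t)\ge4\delta\ \text{ for all }t\in[s,N],
\end{equation}
and likewise for $-h$. Indeed, w.o.p.\ $\|PM(t)-PM(t')\|\le\eps$ for all
$t,t'\le N$ with $|t-t'|\le1$. Hence $\xi(t)=\int_s^te^{-(t-t')}P\,dM(t')$ obeys
$\|\xi\|\le3\eps$. The function $f=h-\xi$ is continuous and solves
$\dot f=-f+Pg(f+\xi)$. At a first time when some $f_i$ came down to $6\delta$, its
left derivative would be at least $-6\delta+g(6\delta-3\eps)>0$, which is
impossible.

\subsection{The nonlinear term}

The bound $|\psi(h)|\le C|h|^3$ is too weak when $\alpha$ is close to $D$, because
the cube of the local noise then exceeds $N^{-1/2}$. We need to exploit spatial
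cancellations. Define
\[
z=\|B\Pi_2S\|,\qquad u=|m|+\|\Pi_1S\|+z,\qquad
q=|(1,\psi(h))|+\|\Pi_1\psi(h)\|+\|B\Pi_2\psi(h)\|,
\]
and let a star denote the supremum over $[0,t]$. We claim that there is $u_0>0$
such that w.o.p., for all $t\le t_{\max}$ with $u^*\le u_0$,
\begin{equation}\label{nonlin}
\|\Pi_2h\|\le C(\eps+z^*+u^{*3}),\qquad\|h\|\le C(\eps+u^*),\qquad
q\le C(\eps+u^*)^2(\eta+u^*).
\end{equation}

The drift of $\Pi_2h$ is
$-\Pi_2h+\beta Q\Pi_2h+\beta PB\Pi_2S+\Pi_2P\psi(h)$. Since $\beta\sum Q\le1/2$,
we get $\|\Pi_2h\|^*\le C(\eps+z^*+\|h\|^{*3})$. Consequently
$\|h\|^*\le C(\eps+u^*+\|h\|^{*3})$. The field starts below $\eps$ and has jumps
$O(\eps^3)$, so for small $u_0$ the cubic term can be absorbed. This proves the
first two bounds.

For the third, let $\tilde S$ be the process with field $\tilde h=Q\tilde S$. It
has the same initial state and update times as $S$, and at each update the two
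spins are drawn with the same uniform random number. The drift of $\tilde h$ is
$-\tilde h+Qg(\tilde h)$, and its noise obeys the analogue of \eqref{noise}. Hence
$\|\tilde h\|^*\le6\eps$ w.o.p. The drift of $\Delta=\|S-\tilde S\|_1$ is
\[
-\Delta+\|g(h)-g(\tilde h)\|_1\le-\Delta/2+\beta\|BS\|_1\le-\Delta/2+\beta u,
\]
and its martingale part is w.o.p.\ at most $\eta$. Thus $\Delta$ and
$\|h-\tilde h\|_1$ are at most $C(\eta+u^*)$. By \eqref{psi},
\[
|(\chi,\psi(h)-\psi(\tilde h))|\le C(\eps+u^*)^2(\eta+u^*),\qquad
\chi\in\mathcal F .
\]

It remains to show that $|(\chi,\psi(\tilde h))|\le C\eps^2\eta$. Let
$F(\tilde S)$ be $(\chi,\psi(Q\tilde S))$ with the argument of $\psi$ truncated to
$[-6\eps,6\eps]$. This function is odd, so its mean vanishes at all times. One
flip changes it by at most $C\eps^2/N$.

Two coupled copies of $\tilde S$ that initially differ at one site differ on
average at no more than $e^{-s/2}$ sites at time $s$, again because
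$\beta\sum Q\le1/2$. So one flip at time $t-s$ changes the conditional expectation
of $F(\tilde S(t))$ by at most $C\eps^2e^{-s/2}/N$. Reveal the initial spins one by
one, and then the dynamics. The resulting martingale has jumps at most
$C\eps^2/N$ and quadratic variation at most $C\eps^4/N$. Hence
$|F(\tilde S(t))|\le\eps^2\eta$ w.o.p.

A union bound extends this to all $\chi$ and to a time grid of mesh $1/N$. Each
grid interval contains w.o.p.\ at most $\ln^2N$ updates, so the bound holds at all
times up to a constant. This proves \eqref{nonlin}. From now on, pathwise
statements are made on the event where \eqref{noise}--\eqref{nonlin} hold.

\subsection{Early stage}\label{sec:early}

Define $t_0$ by $e^{\lambda_0t_0}=\eps^{-1/4}$, and put
\begin{equation}
X_0=\sqrt N\,m(0),\qquad X=\sqrt N\,e^{-\lambda_0t_0}m(t_0),\qquad
Y=\sqrt N\,e^{-\lambda_1t_0}\,\Pi_1S(t_0).
\end{equation}
We identify $Y$ with its coordinates $Y_b=(\varphi_b,Y)$.

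As long as $u^*\le\eps$ we have $q\le C\eps^2(\eta+u^*)$. Equations \eqref{semi},
\eqref{sde}, \eqref{noise} and Gronwall's lemma then give
$u^*\le C\eta e^{\lambda_0t}$. Since $c_0\le1/3$, this is $o(\eps)$ up to $t_0$. On
$[0,t_0]$ we therefore have $\|h\|\le C\eps$ and $q\le C\eps^{7/4}\eta$, so that
\begin{equation}\label{XY}
\begin{aligned}
X&=X_0+\sqrt N\int_0^{t_0}e^{-\lambda_0s}\,d(1,M)+O(\eps),\\
Y_b&=\sqrt N(\varphi_b,S(0))+\sqrt N\int_0^{t_0}e^{-\lambda_1s}\,d(\varphi_b,M)
+O(\eps).
\end{aligned}
\end{equation}

Here $4W_i=2+O(\eps)$. The integrals have jumps $O(N^{-1/2})$, their quadratic
variations tend to $1/\lambda_0$ and $1/\lambda_1$, and their covariations tend to
zero. By the martingale central limit theorem~\cite{EK}, applied conditionally on
$S(0)$, the vector $(X_0,X,Y)$ converges in law to a centred Gaussian one. In the
limit $X$ has variance $v_0$ and $\E X_0X=\E X_0^2=1$. The limit $Y_\infty$ of $Y$
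is independent of these two variables and has independent coordinates of variance
$v_1$.

Let $R=\sqrt2\,\kappa\sum_a(Y_{a,\cos}^2+Y_{a,\sin}^2)^{1/2}$. The maximum and the
minimum of $\kappa Y$ on the lattice are $\pm R[1-o(1)]$, and $R$ converges in law
to $R_\infty$. By \eqref{noise} and \eqref{XY}, $R\le C\ln^2N$. Bernstein's
inequality also gives, up to a negligible term,
\begin{equation}\label{tail}
\Pr(R\ge r)\le Ce^{-cr^2},\qquad r\le\ln^3N .
\end{equation}

\subsection{Late stage}\label{sec:late}

Fix $\mu$ with $\max\{\lambda_2,(1-c_0)\lambda_1\}<\mu<\lambda_1$, and set
$c_*=(1-\mu/\lambda_1)/3$. Fix also $r_0>0$. The estimates below are uniform for
$r_0\le r\le\ln^3N$ and $N^{-c_*}\le\delta\le\delta_N$, where $\delta_N$ is any
sequence tending to zero. Define $t_r$ and $y(t)$ by
\begin{equation}
rN^{-1/2}e^{\lambda_1t_r}=\delta,\qquad y(t)=e^{\lambda_1(t-t_r)} .
\end{equation}

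Choose a constant $y_1\ge\max\{10,\nu/(\nu-1)\}$ with $x_cy_1^\nu\ge4y_1$. Let
$\sigma$ be the first time when $|m|\ge3y_1\delta$ or $y=y_1$. In the first case we
speak of an \emph{escape}. Both $t_r$ and $\sigma$ lie in $(t_0,t_{\max}/2]$, and
$\eps+\eta e^{\mu\sigma}=o(\delta)$.

We claim that, if $R\le2r$, then for $s\le t\le\sigma$
\begin{align}
\Theta(t):=\sup_{s'\le t}e^{\mu(t-s')}[\eta+u(s')]
&\le C\,[\,|m(t)|+\delta y(t)+\eta e^{\mu t}\,]=O(\delta),\label{theta}\\
h(t)&=m(t)+\delta\,y(t)\,\kappa Y/r+o(\delta),\label{hlin}\\
m(s)&=e^{-\lambda_0(t-s)}m(t)+o(\delta),\label{mlin}
\end{align}
where the error in \eqref{hlin} is in the maximum norm.

Suppose first that $\Theta=\Theta(t)$ is below a small constant
$\theta_0\le u_0$. By \eqref{nonlin},
\[
q(s)\le C\eps^2\Theta e^{-\mu(t-s)}+C\Theta^3e^{-3\mu(t-s)} .
\]
We have $3\mu>\lambda_1$, $\lambda_0>\mu$ and
$e^{(\lambda_1-\mu)t_{\max}}\le1/\eps$. It follows that
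\[
\int_0^se^{\lambda_1(s-s')}q(s')\,ds'+\int_s^te^{-\lambda_0(s'-s)}q(s')\,ds'
\le C\omega(s),\qquad\omega(s)=(\eps\Theta+\Theta^3)e^{-\mu(t-s)} .
\]
We now integrate \eqref{sde} backward from $t$ for $m$, and forward from $0$ for
the other modes:
\begin{equation}\label{three}
\begin{aligned}
m(s)&=e^{-\lambda_0(t-s)}m(t)+O(\eta+\omega(s)),\\
\Pi_1S(s)&=N^{-1/2}e^{\lambda_1s}\,[Y+o(1)]+O(\eta+\omega(s)),\\
z(s)&=O(\eta e^{\lambda_2s}+\omega(s)).
\end{aligned}
\end{equation}
The third line uses \eqref{semi}. The second uses \eqref{XY}, together with the
bound $C\eta e^{-\lambda_1\min(s,t_0)}$ on
$\int e^{-\lambda_1s'}d(\varphi_b,M)$ taken between $s$ and $t_0$.

Multiplying \eqref{three} by $e^{\mu(t-s)}$ gives \eqref{theta} with an extra term
$C(\eps+\theta_0^2)\Theta$, which is absorbed in the left side. So
$\Theta\le\theta_0$ implies $\Theta=O(\delta)$. Since $\Theta(0)=O(\eta)$ and the
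jumps of $\Theta$ are $O(1/N)$, the level $\theta_0/2$ is never reached up to time
$\sigma$. This proves \eqref{theta}. Equations \eqref{hlin} and \eqref{mlin} then
follow from \eqref{three} and \eqref{nonlin}.

We record two consequences, still for $R\le2r$. First, by \eqref{nonlin} and
\eqref{theta},
\begin{equation}\label{small}
\|h\|=O(\delta)\ \text{ on }[0,\sigma],\qquad
\int_0^\sigma(\eps+\|h\|)^2\,ds=O(\eps^2\ln N+\delta^2).
\end{equation}
Second, at an escape \eqref{hlin} shows that all the $h_i$ have the sign of $m$ and
modulus at least $8\delta$. By \eqref{trap} they keep this sign, with modulus at
least $4\delta$, until time $N$. In particular,
\begin{equation}\label{noescape}
|m(t_r)|\le3\delta\quad\Longrightarrow\quad\sigma>t_r .
\end{equation}

\section{Distribution of the magnetization}\label{sec:mag}

We need the probability that $m(t_r)=O(\delta)$, which is far below the resolution
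of the central limit theorem. For diffusions, such estimates have been obtained
with Malliavin calculus~\cite{BPG}. We use a discrete identity, in the spirit of
Bismut's derivative formula~\cite{Bismut} and of the intertwining relations for
birth and death processes~\cite{CJ}.

\subsection{An exact response identity}

In this subsection we assume $|g|\le1/2$, so that $W_i\ge1/4$. This restriction is
removed below. Let $S^i$ be $S$ with spin $i$ reversed, and let
$\partial_if=\frac12S_i[f(S)-f(S^i)]$, which does not depend on $S_i$. Then
\begin{equation}\label{product}
\partial_i(ff')(S)=f(S)\,\partial_if'(S)+\partial_if(S)\,f'(S^i).
\end{equation}
Put $a_{ji}(S)=\partial_i[g(h_j)]\in[0,\beta P(j-i)]$.

Along each history we define positive weights $w_j(t)$, with $w_j(0)=1$. Between
flips $\dot w_j=-w_j$. When spin $i$ flips out of the configuration $S$, every
$w_j$ increases by $w_i\,a_{ji}(S)/W_i(S)$.

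Let $F$ be any observable and $f_s(S)=\E[F(S(t))\mid S(s)=S]$. We claim that
\begin{equation}\label{mart}
\sum_jw_j(s)\,\partial_jf_s(S(s))\quad\text{is a martingale on }[0,t].
\end{equation}
The generator is $\mathcal L=\sum_j[g(h_j)-S_j]\partial_j$, and
$\dot f_s+\mathcal Lf_s=0$. Applying $\partial_i$ and using \eqref{product} gives
\[
\partial_i\dot f_s+\mathcal L\,\partial_if_s
=\partial_if_s-\sum_ja_{ji}\,(\partial_jf_s)(S^i).
\]
In the drift of \eqref{mart}, the first term on the right is cancelled by the decay
of $w$. The second is cancelled by the jumps of $w$, which contribute
$\sum_{i,j}W_i\,(w_ia_{ji}/W_i)\,(\partial_jf_s)(S^i)$. Moreover the drift of
$(\sum_jw_j)^2$ is at most $(2\beta+4\beta^2)(\sum_jw_j)^2$. This gives
integrability and proves \eqref{mart}.

The same bound gives $\E(\sum_jw_j)^2\le N^C$ up to $t_{\max}$. By the
Cauchy--Schwarz inequality, events of negligible probability can therefore be
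ignored in averages weighted by $w$.

In the initial state $\E\,\partial_jf=\E[S_jf]$. Hence \eqref{mart} implies
\begin{equation}\label{response}
\E\sum_jw_j(t)\,\partial_jF(S(t))=\sqrt N\,\E[X_0\,F(S(t))].
\end{equation}

The weights are almost deterministic while the field is small. Indeed
$\hat w=e^{-\lambda_0t}w$ obeys
\[
d\hat w=[\beta(P-1)\hat w+(a-\beta P)\hat w]\,dt+d\hat M,
\]
and $|a_{ji}-\beta P(j-i)|\le C(\eps+\|h\|)^2P(j-i)$ by \eqref{psi}. Stop the process
when $\|\hat w\|$ exceeds $2$. The stopped martingales $\hat M_j$ have jumps
$O(\eps^3)$ and quadratic variation $O(\eps^3\ln N)$, so w.o.p.\ they stay below
$\eps/\ln N$. The semigroup $e^{t\beta(P-1)}$ fixes constants and does not increase
the maximum norm. Hence w.o.p., for $t\le t_{\max}$,
\begin{equation}\label{w}
\|e^{-\lambda_0t}w(t)-1\|\le C\eps+C\int_0^t(\eps+\|h\|)^2\,ds
\end{equation}
as long as the right side is below $1/2$, since the stopping has then not occurred.

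\subsection{Probability of a small magnetization}

Let $G(Y)\in[0,1]$ be smooth and supported in $\{R\le2r\}$. We show that, for fixed
$r$, $G$ and $x\in(0,2]$,
\begin{equation}\label{local}
\E\big[G(Y);\,|m(t_r)|\le x\delta\big]
=x\delta\sqrt N\,e^{-\lambda_0t_r}
\left[\sqrt{\frac2{\pi v_0}}\;\E G(Y_\infty)+o(1)\right].
\end{equation}
We also show that, uniformly for $1\le r\le\ln^3N$,
\begin{equation}\label{localtail}
\Pr\big(r/2\le R\le r,\ |m(t_r)|\le2\delta\big)
\le C\delta\sqrt N\,e^{-\lambda_0t_r}\big(e^{-cr^2}+N^{-c}\big).
\end{equation}

Truncating the values of $g$ to $[-\frac12,\frac12]$ preserves (H). The original and
the truncated process can be coupled to coincide until $\|h\|$ exceeds
$1/(2\beta)$. For either of them, the events above force $\|h\|=O(\delta)$ on
$[0,t_r]$, by \eqref{small} and \eqref{noescape}. Up to a negligible error we may
thus assume $|g|\le1/2$.

Let $F_b$ be $m$ truncated to $[-b,b]$, with $b=x\delta\pm2/N$. We compute in two
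ways the quantity
\[
I_b=\E\Big[G(Y)\sum_jw_j(t_r)\,\partial_jF_b(S(t_r))\Big].
\]

The number $N\partial_jF_b$ lies in $[0,1]$. It equals $1$ if $|m|\le b-2/N$ and $0$
if $|m|\ge b+2/N$. On the histories that contribute to $I_b$, Eqs.~\eqref{small},
\eqref{noescape} and \eqref{w} give $w_j(t_r)=[1+o(1)]e^{\lambda_0t_r}$. So, up to
negligible terms,
\begin{equation}\label{sandwich}
[1-o(1)]\,I_{x\delta-2/N}\le e^{\lambda_0t_r}\,\E\big[G;\,|m(t_r)|\le x\delta\big]
\le[1+o(1)]\,I_{x\delta+2/N}.
\end{equation}

For the second computation let $f(S)=\E[F_b(S(t_r))\mid S(t_0)=S]$. Then
$|f|\le b$. Also $\partial_jf\ge0$, because $g$ is nondecreasing and the dynamics
preserves the order of configurations. Regard $G$ as a function of $S(t_0)$. Using
\eqref{mart} on $[t_0,t_r]$, then \eqref{product}, and then \eqref{response} for
$Gf$, we obtain
\[
I_b=\sqrt N\,\E[X_0GF_b]-\E\sum_jw_j\,(\partial_jG)\,(f-2S_j\partial_jf),
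\]
where the last sum is evaluated at $t_0$.

This sum is a small correction. Since $|\partial_jG|\le CN^{-1/2}$, and
$\E\sum_jw_j\partial_jf\le b\sqrt N$ by \eqref{response}, the part containing
$\partial_jf$ is $O(b)$. For the other part, Taylor's formula and \eqref{w} give
\[
\partial_jG=N^{-1/2}e^{-\lambda_1t_0}\,\nabla G(Y)\cdot\varphi(j)+O(1/N),\qquad
w_j(t_0)=\eps^{-1/4}[1+O(\eps)].
\]
The leading term cancels because $\sum_j\varphi(j)=0$. What remains is
$\sum_jw_j\partial_jG=O(\sqrt N\eps^{3/4}+\eps^{-1/4})$. Therefore
\begin{equation}\label{Ib}
I_b=b\sqrt N\,\big\{\E[X_0\,G\,F_b/b]+O(N^{-c})\big\},
\end{equation}
and the error depends on $G$ only through bounds on its first two derivatives.

To get \eqref{localtail}, take $G=1$ on $\{r/2\le R\le r\}$, with support in
$\{r/4\le R\le2r\}$ and derivatives bounded uniformly in $r\ge1$. Then
$|\E[X_0GF_b/b]|\le\Pr(R\ge r/4)^{1/2}$, and \eqref{tail} and \eqref{sandwich}
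apply.

To get \eqref{local}, fix $r$ and $\zeta>0$, and suppose that $R\le2r$ and
$X\ge\zeta$. By \eqref{nonlin} and \eqref{theta}, up to time $\sigma$ we have
$q\le o(1)\,(|m|+\eta e^{\lambda_1t})$. The continuous function $\bar m=m-(1,M)$
thus satisfies
\[
\frac{d\bar m}{dt}\ge\lambda_0\bar m-o(1)|\bar m|-C\eta e^{\lambda_1t}.
\]
At $t_0$ the ratio $\bar m/(\eta e^{\lambda_1t})$ is at least $N^c$. Since
$\lambda_0>\lambda_1$, the ratio increases on $[t_0,\sigma]$. If $\sigma\ge t_r$,
this would give $m(t_r)\gg\delta$, against the definition of $\sigma$. So there is
an escape before $t_r$, with $m>0$, and $F_b(S(t_r))=b$. The case $X\le-\zeta$ is
symmetric.

Letting $\zeta\to0$ after $N\to\infty$, we may replace $F_b/b$ by $\sign X$ in
\eqref{Ib}. For the Gaussian limit of Section~\ref{sec:early},
\[
\E[X_0\sign X]=\frac{\E|X|}{v_0}=\sqrt{\frac2{\pi v_0}},
\]
and $Y_\infty$ is independent of $(X_0,X)$. The averages converge because
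$\E X_0^2=1$. Together with \eqref{sandwich}, this proves \eqref{local}.

\section{Probability of domain formation}\label{sec:prob}

\subsection{Case $T<\kappa$}

We first express $\mathcal E_\delta$ in terms of $m(t_r)$. For fixed small $\zeta>0$
and large $N$,
\begin{align}
r\le R\le2r,\quad|m(t_r)|\le(x_c-\zeta)\delta
\quad&\Longrightarrow\quad\mathcal E_\delta,\label{suff}\\
R\le r,\quad\mathcal E_\delta
\quad&\Longrightarrow\quad|m(t_r)|\le(x_c+\zeta)\delta.\label{nec}
\end{align}

For \eqref{suff}, note that $\sigma>t_r$ by \eqref{noescape}. Let
$y_0=\nu/(\nu-1)$, so that $x_cy_0^\nu=y_0-1$. While $t_r\le t\le\sigma$ and
$y(t)\le y_0$, Eq.~\eqref{mlin} gives $|m(t)|\le(y_0-1-\zeta/2)\delta$. Hence $y$
reaches $y_0$ without an escape. At that time \eqref{hlin} implies \eqref{event}.

For \eqref{nec}, let \eqref{event} hold at time $\tau$. If $\sigma$ is not an escape,
\eqref{mlin} gives $|m(t_r)|\le[3y_1^{1-\nu}+o(1)]\delta\le x_c\delta$. If it is an
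escape, then $\tau<\sigma$, and \eqref{hlin} gives
\[
|m(\tau)|\le[y(\tau)-1+o(1)]\,\delta .
\]
In particular $\tau\ge t_r-o(1)$. If we had $\sigma<t_r$, then $m(\tau)=o(\delta)$
and $\sigma-\tau=o(1)$, which contradicts \eqref{mlin}. So \eqref{mlin} applies
between $\tau$ and $t_r$, and
\[
|m(t_r)|\le\left[\frac{y(\tau)-1}{y(\tau)^\nu}+o(1)\right]\delta
\le[x_c+o(1)]\,\delta .
\]

We now sum over the values of $R$, using
\[
\delta\sqrt N\,e^{-\lambda_0t_r}=(\delta^2N)^{-\gamma}\,r^\nu .
\]
We measure probabilities in units of $(\delta^2N)^{-\gamma}$. By \eqref{nec} and
\eqref{local}, the range $R\le r_0$ contributes at most $Cr_0^\nu+o(1)$. By
\eqref{nec} and \eqref{localtail}, summed over dyadic values of $r$, the range
$R\ge r_1$ contributes at most $Ce^{-cr_1^2}+o(1)$.

Divide $[r_0,r_1]$ into finitely many short intervals $[r,r']$. On each of them use
\eqref{suff} at $r$, \eqref{nec} at $r'$, and \eqref{local} with $G$ approximating
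the indicator of the interval from below or from above. Let $N\to\infty$. Then let
$\zeta$, the mesh, $r_0$ and $1/r_1$ tend to zero. The lower and the upper bound
both converge to $x_c\sqrt{2/(\pi v_0)}\,\E R_\infty^\nu$, which proves
\eqref{main}.

The events in \eqref{suff} carry all but an arbitrarily small fraction of this
probability. On them \eqref{event} first holds no later than $\sigma$, so
\eqref{hlin} gives the shape of the field. This completes part (a).

For part (b) the time $t$ is given. For each $r$ we choose
$\delta=rN^{-1/2}e^{\lambda_1t}=rN^{-(1-s)/2}$, which is in the allowed range and
makes $t_r=t$. If $R\le r$ and $h(t)$ takes both signs, there has been no escape, so
$|m(t)|\le(1+\zeta)\delta$ by \eqref{hlin}. Conversely, if $r\le R\le2r$ and
$|m(t)|\le(1-\zeta)\delta$, then $h(t)$ takes both signs, by \eqref{noescape} and
\eqref{hlin}. Now $\delta\sqrt Ne^{-\lambda_0t}=re^{-(\lambda_0-\lambda_1)t}$, and
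the same summation yields
\[
\mathcal P(t,N)=[1+o(1)]\sqrt{\frac2{\pi v_0}}\;\E R_\infty\;
e^{-(\lambda_0-\lambda_1)t}.
\]
Since $\E R_\infty=D\kappa\sqrt{\pi v_1}$, this is \eqref{mainb}.

\subsection{Case $T\ge\kappa$}\label{sec:high}

Here all nonconstant modes have growth rate at most $o(1)$. This includes
$\alpha=0$, where $\kappa=0$. Take $K$ arbitrarily large, set $\Pi_1=0$, and let
$\Pi_2$ project on all nonconstant modes. Choose
$0<\lambda_2<\mu<\min\{\lambda_0,1/(4K)\}$. The proofs of
\eqref{semi}--\eqref{nonlin}, \eqref{response} and \eqref{w} are unchanged. As
$\mathcal P_\delta$ decreases with $\delta$, it suffices to treat $\delta=1/\ln N$.

Let $\sigma$ be the first time when $|m|\ge9\delta$, or $t_{\max}$ if this comes
earlier. In the argument of Section~\ref{sec:late} only the first and third lines
of \eqref{three} remain. The forward integral now has the kernel
$e^{\lambda_2(s-s')}$, and it is at most $C\omega(s)$ because $\lambda_2<\mu$. Since
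$\eta e^{\mu t_{\max}}=o(\delta)$, we obtain $h=m+o(\delta)$ up to $\sigma$, as well
as \eqref{small}.

Thus \eqref{event} fails up to $\sigma$. If $|m|$ reaches $9\delta$, it fails
afterwards too, by \eqref{trap}. So $\mathcal E_\delta$ requires $|m|<9\delta$ on the
whole of $[0,t_{\max}]$. On this event we may truncate $g$ as before, and \eqref{w}
gives $w_j(t_{\max})\ge N^{\lambda_0K}/2$. We apply \eqref{response} to
$F_{10\delta}$. All terms on its left side are nonnegative, so up to a negligible
error
\[
\mathcal P_\delta(N)\le20\,\delta\,N^{1/2-\lambda_0K}.
\]
Since $K$ is arbitrary, part (c) follows.\qed

\section{Comparison between the IM and the pVM}\label{sec:comp}

The update rule enters the theorem only through $T=1/g'(0)$. The pVM therefore has
the same threshold, exponent and prefactors as the IM at the temperature $T_p$ of
Eq.~\eqref{Tp}:
\[
T_1=T_2=1,\qquad T_3=T_4=\tfrac23,\qquad T_5=T_6=\tfrac8{15},\qquad
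T_p\simeq\sqrt{\pi/(2p)}\quad(p\to\infty).
\]
This gives a precise meaning to the sampling temperature suggested in
Ref.~\cite{review}. It also accounts for the special role of $p=3$: the VM has
$T_p=T_c$, and $p=3$ is the first case with $T_p<T_c$.

The exponent $\gamma$ increases strictly with $T$ on $(0,\kappa)$. When
$T_p<\kappa$, no other Ising temperature gives the exponent of the pVM. For this
observable, the models with $p\ge3$ therefore do not share one exponent: each pair
$p=2k-1,2k$ corresponds to a different point on a line of Ising behaviors.

In one dimension
\begin{equation}
\kappa(\alpha)=\int_0^1\cos\big(\pi x^{1/(1-\alpha)}\big)\,dx
=\sum_{n\ge0}\frac{(-\pi^2)^n}{(2n)!}\,\frac{1-\alpha}{2n+1-\alpha},
\end{equation}
which increases from $0$ to $1$ with $\alpha$. The equation $\kappa(\alpha_c)=T$
thus divides the SLR regime into two parts.
\begin{itemize}
\item For $\alpha\le\alpha_c$, macroscopic domains are superpolynomially rare.
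\item For $\alpha_c<\alpha<1$, they form with probability of order $N^{-\gamma}$.
The exponent diverges as $\alpha\to\alpha_c$ and vanishes as $\alpha\to1$.
\end{itemize}
The series gives $\alpha_c\simeq0.77$ for $p=3,4$ and $\alpha_c\simeq0.66$ for
$p=5,6$.

Finally, the right side of \eqref{mainb} does not contain $N$. This is consistent
with the observation in Ref.~\cite{SciPost} that, for $\alpha=0.7$ and $T=T_c/2$,
the curves $\mathcal P(t,N)$ for different sizes superpose without rescaling. Our
formula, however, is proved only in the time window stated in part (b).

\section{Conclusions}

We have determined the probability that a quench produces macroscopic domains, in
the IM at any $0<T<T_c$ and in the pVM at any $p\ge3$, for $\alpha<D$. Domains
require an unstable first harmonic, and a magnetization that stays small until this
harmonic has grown. The two models obey the same asymptotic laws when $T=T_p$.

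Several questions lie outside our proof. We follow the domains only up to a small
amplitude, and their later evolution involves the whole function $g$, where the two
models differ. The limit $\gamma\to(1-\kappa)/(2\kappa)$ for $T\to0$ is taken after
$N\to\infty$, and it need not describe the quench to $T=0$, where $g$ is
discontinuous. For $\alpha\ge D$ the gap between $\lambda_0$ and $\lambda_1$ closes,
so the growth laws reported in Refs.~\cite{pVM,review} for that range require
different methods.

\end{document}
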